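\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fibrations of spheres by asymptotically optimal $t$-design curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherical $t$-designs on $S^d$ need at least a constant times $t^d$ points, and $t$-design curves need length at least a constant times $t^{d-1}$. Both orders are known to be attained by individual designs. We show that they suffice to decompose the whole sphere into designs, smoothly whenever topology permits. For odd $d\geq3$ and any $L\geq\mathscr C_dt^{d-1}$, there is a smooth fibration of $S^d$ in which every fiber is a $t$-design curve of length $L$. For any $N\geq\mathscr C_dt^d$, there is a smooth free action of $\mathbb Z/N$ on $S^d$ in which every orbit is a $t$-design. Even-dimensional spheres carry neither structure, but for $d\geq4$ they can still be partitioned into $t$-designs of size $N$.
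\end{abstract}

\maketitle

\section{Background and main results}

\begin{definition}[\cite{DGS,EG}]
Let $\sigma$ be the uniform probability measure on $S^d\subset\mathbb R^{d+1}$, and let $P_t$ be the space of polynomials of degree at most $t$ on $S^d$. A finite set $X\subset S^d$ is a \emph{$t$-design}, and a closed curve $\Gamma\subset S^d$ of length $\ell(\Gamma)$ is a \emph{$t$-design curve}, if respectively
\[\frac1{|X|}\sum_{x\in X}f(x)=\int f\,d\sigma,\qquad \frac1{\ell(\Gamma)}\int_\Gamma f=\int f\,d\sigma\]
for all $f\in P_t$. Integrals over curves are taken with respect to arclength.
\end{definition}

Delsarte, Goethals, and Seidel \cite{DGS} proved that $|X|\geq c_dt^d$, and Bondarenko, Radchenko, and Viazovska \cite{BRV} constructed designs of every size $N\geq C_dt^d$. For curves, Ehler and Gr\"ochenig \cite{EG} proved that $\ell(\Gamma)\geq c_dt^{d-1}$ and attained this order on $S^2$. Lindblad attained it on $S^3$ by lifting through the Hopf map \cite{L1}, and on all spheres for weighted curves \cite{L2}. Ehler \cite{E} has now obtained simple design curves of every length $L\geq C_dt^{d-1}$ on all spheres of dimension $d\geq2$, and the analogous result on closed manifolds. Related work treats short design curves \cite{KM} and the constant in the point problem \cite{XX}.

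These theorems produce one design at a time. In combinatorial design theory, the question that follows existence is that of \emph{large sets}, meaning partitions of the whole underlying set into designs \cite{T}. On an odd-dimensional sphere there is a model answer for $t=1$. The Hopf circles $\{e^{i\theta}x\}$ fiber the sphere by $1$-design curves, and for $N\geq2$ the $N$th roots of unity partition it into $1$-designs. No linear action of a circle or a cyclic group does this for $t\geq2$ and $d\geq3$, since such an action has an orbit inside a great circle. The Hopf translates of a curve from \cite{L1} are all designs, but they sweep out only a surface.

We show that a nonlinear deformation of the Hopf picture works for every $t$, at no cost in the order of magnitude. By a \emph{circle fibration} we mean the image of the Hopf fibration under a $C^\infty$ diffeomorphism of $S^d$.

\begin{theorem}[Main Theorem]\label{main}
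For every odd $d\geq3$ there is a constant $\mathscr C_d$ such that the following hold for all $t\geq1$.
\begin{enumerate}
\item[(i)] For every real $L\geq\mathscr C_dt^{d-1}$, there is a circle fibration of $S^d$ all of whose fibers are $t$-design curves of length $L$.
\item[(ii)] For every integer $N\geq\mathscr C_dt^d$, there is a smooth free action of $\mathbb Z/N$ on $S^d$ all of whose orbits are $t$-designs.
\end{enumerate}
\end{theorem}

By the lower bounds above, both exponents are optimal even for a single fiber or orbit. The parity assumption is necessary (Section \ref{further}). For odd spheres, the theorem contains the existence results of \cite{BRV,L1,E}, and its proof does not use them. We do not determine the optimal constants.

The proof passes through fibrations whose fibers are evenly spread at a small scale. Write $B(x,\rho)$ for an open geodesic ball, $\tau$ for the unit tangent of a curve, and $\dot\tau\in\mathbb R^{d+1}$ for the derivative of $\tau$ in arclength.

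\begin{definition}
An embedded closed $C^2$ curve $\Gamma\subset S^d$ is \emph{$(K,\rho)$-tame} if, for all $x\in S^d$ and all unit vectors $v\in T_xS^d$,
\begin{equation}\label{tame}
\int_{\Gamma\cap B(x,\rho)}(1+\rho|\dot\tau|)\leq K\rho,\qquad
\int_{\Gamma\cap B(x,\rho)}\langle\tau,v\rangle^2\geq\frac\rho K.
\end{equation}
\end{definition}

\begin{theorem}\label{twist}
For every odd $d\geq3$ there is $K=K(d)$ such that, for $0<\rho\leq1/K$, some circle fibration of $S^d$ has only $(K,\rho)$-tame fibers.
\end{theorem}

\begin{theorem}\label{exact}
Given $d$ and $K$, there are $\delta\in(0,1/K]$ and $\mathscr C>0$ with the following property. If some circle fibration of $S^d$ has only $(K,\delta/t)$-tame fibers, then \textup{(i)} and \textup{(ii)} hold for this $t$ with $\mathscr C_d=\mathscr C$.
\end{theorem}

Theorem \ref{main} follows by taking $\rho=\delta/t$ in Theorem \ref{twist}. We prove Theorems \ref{twist} and \ref{exact} in Section \ref{build} and turn to even dimensions in Section \ref{further}.

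\section{Building fibrations by twisting Hopf circles}\label{build}

We first describe the construction informally. Take one closed curve that visits every ball of radius $\rho$, and surround it by a very thin tube. A M\"obius transformation makes every Hopf circle pass through this tube. A twist along the tube then drags every circle around its full length. General position ensures that no circle is dragged around more than a bounded number of times, so all the fibers become tame. The use of conjugation to spread out the orbits of a circle action goes back to Anosov and Katok \cite{AK}. What we need in addition is the optimal local bound for every orbit.

Each tame fiber carries an exact positive quadrature that varies smoothly with the fiber. We obtain it by a standard iteration from sampling theory (compare \cite{FG,MNW}). For (i), we convert its weights into arclength by corrugations in the manner of Nash and Kuiper \cite{N,Ku}, placed in disjoint flow boxes so that different fibers never meet. For (ii), we place $N$ points at equal mass intervals along a fiber, in the spirit of Kane \cite{Ka}, and correct them to a design. The main issue there is to make the corrected points advance monotonically as the starting point moves. The resulting designs then partition the fiber.

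Subsection \ref{lemmas} contains the lemmas, and Subsection \ref{proofs} assembles them. We write $\mathbb T=\mathbb R/\mathbb Z$.

\subsection{Polynomials, tame curves, and thin tubes}\label{lemmas}

Constants $C,c>0$ depend only on $d$ and $K$. Let $\rho=\delta/t$, where $\delta\leq1$ is small. Fix a maximal $\rho$-separated set $\{x_j\}\subset S^d$ and put $B_j=B(x_j,2\rho)$. Choose a smooth partition of unity $\{\phi_j\}$ such that $\phi_j$ is supported in $B_j$, $\phi_j\geq c$ on $B(x_j,\rho)$, and $|\nabla\phi_j|\leq C/\rho$.

Let $\mathcal P$ be the space of polynomials of degree at most $2t+2$ on $S^d$, with values in $\mathbb R$ or $\mathbb R^{d+1}$ according to context. The norm of a linear functional on $\mathcal P$ is always taken with respect to $L^1(\sigma)$. Put
\[[G]_j=\sup_{B_j}\bigl(|G|+|\nabla G|/t\bigr).\]

\begin{lemma}\label{kernel}
Every $G\in\mathcal P$ satisfies
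\begin{equation}\label{max}
\sum_j\rho^d[G]_j\leq C\|G\|_1.
\end{equation}
There is also a linear map $J:\mathcal P^*\to\mathcal P$ such that $\|J\lambda\|_\infty\leq C\|\lambda\|$ and
\begin{equation}\label{J}
\int\langle G,J\lambda\rangle\,d\sigma=\lambda(G)\quad\text{whenever }\deg G\leq t+1.
\end{equation}
\end{lemma}

\begin{proof}
For each $n\geq1$ there is a symmetric kernel $\Lambda_n(x,y)$, of degree at most $2n$ in each variable, that reproduces $P_n$ and satisfies
\[|\Lambda_n(x,y)|+n^{-1}|\nabla_x\Lambda_n(x,y)|\leq Cn^d(1+n\operatorname{dist}(x,y))^{-d-1};\]
see \cite[Section 2.6]{DX}. For $n=2t+2$ we have $n\rho\leq4$, so the right side varies by a bounded factor as $x$ ranges over $B_j$. Reproducing $G$ with this kernel and summing over $j$ gives \eqref{max}. For the second assertion, take $(J\lambda)(y)=\lambda(\Lambda_{t+1}(\cdot,y))$, componentwise in the vector-valued case.
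\end{proof}

\begin{lemma}\label{weights}
Let $\delta$ be sufficiently small. Let $\mu_j$ be probability measures on $B_j$, and let $\lambda\in\mathcal P^*$ satisfy $\|\lambda\|\leq\delta$. Then there are numbers $a_j$ with $\frac12\int\phi_j\,d\sigma\leq a_j\leq\frac32\int\phi_j\,d\sigma$ such that
\[\lambda(f)+\sum_ja_j\mu_j(f)=\int f\,d\sigma\qquad(f\in P_t).\]
They depend smoothly on $\lambda$ and the $\mu_j$, viewed as elements of $\mathcal P^*$.
\end{lemma}

\begin{proof}
For $Y,G\in\mathcal P$, put $a_j(Y)=\int\phi_j(1+Y)\,d\sigma$ and
\[R(Y)(G)=\sum_ja_j(Y)\mu_j(G)-\int G(1+Y)\,d\sigma.\]
The oscillation of $G$ on $B_j$ is at most $4\delta[G]_j$. Hence \eqref{max} gives $\|R(Y)\|\leq C\delta\|1+Y\|_\infty$. The affine map $Y\mapsto-J(\lambda+R(Y))$ is therefore a contraction in the supremum norm. Its fixed point depends smoothly on the data and satisfies $\|Y\|_\infty\leq C\delta\leq\frac12$. Pairing the fixed point equation with $f$ and using \eqref{J} proves the identity for $a_j=a_j(Y)$.
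\end{proof}

The next lemma splits a weighted tame curve into equal-weight rules.

\begin{lemma}\label{loop}
Let $\delta$ and $\nu:=1/(N\rho^d)$ be sufficiently small. Let $\Gamma$ be $(K,\rho)$-tame, and let
\[w=\sum_j\frac{a_j\phi_j}{\int_\Gamma\phi_j},\qquad\sum_ja_j=1,\qquad\frac12\int\phi_j\,d\sigma\leq a_j\leq2\int\phi_j\,d\sigma.\]
Parametrize $\Gamma$ by $\gamma:\mathbb T\to\Gamma$ with speed $1/w$. Then there is $U:\mathbb T\to\mathbb R$ with $|U'|\leq\frac12$ such that, writing $s_k=s+k/N$,
\begin{equation}\label{loopid}
\frac1N\sum_{k=0}^{N-1}f\bigl(\gamma(s_k+U(s_k))\bigr)=\int_\Gamma fw\qquad(s\in\mathbb T,\ f\in P_t).
\end{equation}
As a function on $\Gamma$, $U$ does not depend on the starting point of $\gamma$. It is jointly smooth in smooth families of curves and weights.
\end{lemma}

\begin{proof}
By \eqref{tame}, we have $c\rho^{d-1}\leq w\leq C\rho^{d-1}$ and $|\nabla w|\leq C\rho^{d-2}$. To a vector-valued $G\in\mathcal P$ we associate
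\[g(r)=\rho^{d-1}\langle G(\gamma(r)),\gamma'(r)\rangle.\]
Since $\gamma'=\tau/w$, the first bound in \eqref{tame} and \eqref{max} give
\begin{equation}\label{var}
\int_0^1|g|\,dr\leq C\|G\|_1,\qquad\int_0^1|g'|\,dr\leq C\sum_j[G]_j\leq CN\nu\|G\|_1.
\end{equation}

We first construct displacements with a prescribed linear effect. For vector-valued $Y\in\mathcal P$, define $y_j\in T_{x_j}S^d$ by
\[\int_\Gamma\phi_j\langle y_j,\tau\rangle\langle v,\tau\rangle=\rho^{1-d}\int\phi_j\langle Y,v\rangle\,d\sigma\qquad(v\in T_{x_j}S^d).\]
The second bound in \eqref{tame} shows that $y_j$ exists, is linear in $Y$, and satisfies $|y_j|\leq C\|Y\|_\infty$. Regard $q_Y=\sum_j\phi_j\langle y_j,\tau\rangle$ as a function on $\mathbb T$. If $G^\top$ denotes the part of $G$ tangent to the sphere, then
\begin{equation}\label{linear}
\left|\int_0^1q_Yg\,dr-\int\langle G^\top,Y\rangle\,d\sigma\right|\leq C\delta\|Y\|_\infty\|G\|_1.
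\end{equation}
To see this, expand both integrals using the $\phi_j$, and replace $G^\top$ in the $j$th terms by the constant $G^\top(x_j)$. These terms then agree by the definition of $y_j$. The replacement costs at most $C\delta\rho^d[G]_j\|Y\|_\infty$, and \eqref{max} applies.

Put $u_Y(r)=\int_r^{r+1/N}q_Y$, so that
\begin{equation}\label{u}
|u_Y|\leq C\|Y\|_\infty/N,\qquad|u_Y'|\leq C\|Y\|_\infty.
\end{equation}
With $\beta(r)=r-\lfloor r\rfloor-\frac12$, define the functionals
\begin{align*}
E_s(Y)(G)&=\int_0^1\beta(Nr)g(s+r)\,dr+\sum_{k=0}^{N-1}\int_{s_k}^{s_k+u_Y(s_k)}g(r)\,dr,\\
R_s(Y)(G)&=E_s(Y)(G)-\int\langle G^\top,Y\rangle\,d\sigma.
\end{align*}
We claim that, for $\|Y\|_\infty\leq1$,
\begin{equation}\label{three}
\begin{gathered}
\|R_s(0)\|\leq C\nu,\qquad\|D_YR_s(Y)\|\leq C(\delta+\nu),\\
\|\partial_sR_s(Y)\|\leq CN(\nu+\|Y\|_\infty).
\end{gathered}
\end{equation}
The first estimate follows from \eqref{var}, since $\beta(Nr)$ has mean zero on each interval of length $1/N$. For the second, the derivative of $E_s(Y)(G)$ in the direction $Z$ is
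\[\sum_k\int_{s_k}^{s_{k+1}}q_Z(r)\,g(s_k+u_Y(s_k))\,dr.\]
By \eqref{u}, this differs from $\int q_Zg$ by at most $CN^{-1}\|Z\|_\infty\int|g'|$. Now use \eqref{var} and \eqref{linear}. For the third, direct differentiation gives
\[\partial_sE_s(Y)(G)=\sum_kg(s_k+u_Y(s_k))\bigl(1+u_Y'(s_k)\bigr)-N\int_0^1g\,dr.\]
Comparing Riemann sums with integrals bounds this by $C\int|g'|+CN\|Y\|_\infty\int|g|$. This proves \eqref{three}.

For small $\delta$ and $\nu$, the map $Y\mapsto-JR_s(Y)$ sends the ball $\|Y\|_\infty\leq1$ into itself with Lipschitz constant at most $\frac12$. By \eqref{three} and implicit differentiation, its unique fixed point $Y_s$ satisfies
\[\|Y_s\|_\infty\leq C\nu,\qquad\|\partial_sY_s\|_\infty\leq CN\nu.\]
Uniqueness also gives $Y_{s+1/N}=Y_s$. Set $U(s)=u_{Y_s}(s)$. Then \eqref{u} yields
\[|U'(s)|\leq C\|Y_s\|_\infty+CN^{-1}\|\partial_sY_s\|_\infty\leq C\nu\leq\tfrac12.\]

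For $f\in P_t$, the spherical gradient $G=\nabla f$ is tangent and has degree at most $t+1$. Pairing the fixed point equation with $G$ and using \eqref{J} gives $E_s(Y_s)(G)=0$. Here $g=\rho^{d-1}(f\circ\gamma)'$, and integration by parts turns this equation into \eqref{loopid}. Every step commutes with translation of the parameter, and smoothness in families follows from the implicit function theorem.
\end{proof}

We turn to the geometric lemmas. A semialgebraic set or map has \emph{bounded complexity} if the number and degrees of the polynomials describing it are bounded in terms of $d$ alone. Their coefficients are unrestricted. Bounded complexity is preserved by projections and by a bounded number of Boolean operations, and it bounds the number of connected components \cite{YC}.

Suppose that the part of an embedded $C^2$ curve in a ball of radius $2\rho$ has bounded complexity. Then almost every hyperplane meets this part a bounded number of times, and almost every linear function has a bounded number of critical points on it. The Crofton formulas for the curve and for its tangent indicatrix therefore give
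\begin{equation}\label{crofton}
\int_{\Gamma\cap B(x,2\rho)}(1+\rho|\dot\tau|)\leq C_d\rho.
\end{equation}

\begin{lemma}\label{tube}
For every $d\geq3$ there is $K_0$ with the following property. For $0<\rho\leq1/K_0$, there are a closed ball $D\subset\mathbb R^{d-1}$ about $0$, a $C^3$ embedding $\Phi:\mathbb T\times D\to S^d$, and an integer $m$ such that:
\begin{enumerate}
\item[(a)] The restriction of $\Phi$ to each $[i/m,(i+1)/m]\times D$ is semialgebraic of bounded complexity. We call its image a \emph{cell}.
\item[(b)] Each ball of radius $2\rho$ and each round circle in $S^d$ meets at most $K_0$ cells.
\item[(c)] For every $x\in S^d$ and every unit $v\in T_xS^d$, there is an interval $I=[\theta_1,\theta_2]$ of length less than $1$ such that $\Phi(I\times D)\subset B(x,\rho/2)$ and
\[|\langle\Phi(\theta_2,y')-\Phi(\theta_1,y),v\rangle|\geq\rho/K_0\qquad(y,y'\in D).\]
\item[(d)] At $(0,0)$, the vectors $\partial_{y_a}\Phi$ are orthonormal and orthogonal to $\partial_\theta\Phi$.
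\end{enumerate}
\end{lemma}

\begin{proof}
Put $h=\rho/10$ and take a maximal $h$-separated set. Joining its points at distance at most $3h$ gives a connected graph of bounded degree. Walk around a spanning tree, using each edge twice. Replace each visit to a point $z$ by the sequence
\[z,\ \exp_z(he_1),\ \dots,\ \exp_z(he_d),\]
where $e_1,\dots,e_d$ is an orthonormal basis of $T_zS^d$. Perturb all these vertices independently by less than $h/(100d)$, and join consecutive vertices by geodesic edges.

A ball of radius $3\rho$ meets a bounded number of edges of the resulting closed polygon. Given $x$ and $v$, choose $z$ within $h$ of $x$. The sequence attached to $z$ lies in $B(x,3h)$, and for small $h$ the values of $\langle\cdot,v\rangle$ at two of its vertices differ by at least $h/(2\sqrt d)$.

Since $d\geq3$, a generic perturbation makes the polygon embedded, with any three consecutive vertices linearly independent. We claim that generically no round circle meets more than $9(d-1)$ edges. Round circles form a family of dimension $3(d-1)$. For a fixed circle, the edges meeting it form a set of dimension at most $d+2$ in the $2d$-dimensional space of pairs of endpoints, and hence of positive codimension. Edges without common endpoints impose these conditions on disjoint sets of variables. A dimension count for semialgebraic sets now shows that, generically, a circle meets at most $3(d-1)$ pairwise nonadjacent edges. Any set of edges contains a pairwise nonadjacent subset with at least a third of its members, which proves the claim.

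The same bound holds for sufficiently small neighborhoods of the edges. Otherwise we could take a Hausdorff limit of offending circles, and this limit would be a circle or a point meeting too many edges.

Parametrize the corresponding polygon of chords in $\mathbb R^{d+1}$ piecewise linearly, with vertices at the times $i/m$. Convolve it with the probability density proportional to $(1-\theta^2/\varepsilon^2)_+^3$, and project radially to $S^d$. For small $\varepsilon$, this gives a regular embedded $C^4$ curve $\alpha$ that follows the edges and rounds each corner inside a great $2$-sphere. Its pieces have bounded complexity.

Near a corner, a parallel orthonormal frame of the normal bundle of $\alpha$ is given by the unit normal within that $2$-sphere together with constant vectors. Along an edge, parallel normal vectors are constant. Hence parallel transport of an initial frame has bounded complexity on each piece. The holonomy is a product of at most $d$ plane rotations. We undo it on the last piece, using rational parametrizations of these rotations and a piecewise polynomial cutoff. This gives a periodic $C^3$ orthonormal normal frame $n_1,\dots,n_{d-1}$ of piecewise bounded complexity. Put
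\[\Phi(\theta,y)=\frac{\alpha(\theta)+\sum_ay_an_a(\theta)}{\sqrt{1+|y|^2}}.\]
Taking first $\varepsilon$ and then $D$ sufficiently small gives all the assertions.
\end{proof}

Our last lemma is a familiar fact about cross-sections of flows (compare \cite{BW}).

\begin{lemma}\label{discs}
Suppose that each of finitely many open sets $O_j$ meets every fiber of a circle fibration. Then there are finitely many pairwise disjoint closed discs, each a smooth local section of the fibration, such that for every $j$, every fiber meets one of the discs inside $O_j$.
\end{lemma}

\begin{proof}
Compactness gives such discs without disjointness, each contained in the relevant $O_j$. We modify them one at a time. Let $\Delta$ be the next disc. Place it at height $0$ in a slightly wider product neighborhood inside $O_j$ in which the fibers are vertical. Each vertical segment meets the discs already chosen in finitely many points. Thus each $y\in\Delta$ has a closed disc neighborhood $V_y$ and an open interval of heights $I_y$ such that $V_y\times I_y$ misses those discs. Cover $\Delta$ by finitely many $V_y$, and replace it by the discs $V_y\times\{s_y\}$ with distinct heights $s_y\in I_y$.
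\end{proof}

\subsection{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $\mathrm{st}:S^d\to\mathbb R^d\cup\{\infty\}$ be stereographic projection. It sends the Hopf circles to circles and one line. All of these meet the closed unit ball, because every Hopf circle contains antipodal points. Choose orthonormal coordinates $(y_0,y)\in\mathbb R\times\mathbb R^{d-1}$ such that the line is not parallel to the $y_0$-axis. Put
\[q(y)=\sum_{a=1}^{d-1}y_a^{2a},\qquad\chi(y)=(2-q(y))_+^4.\]
Then $\chi$ is semialgebraic, $C^3$, and compactly supported in $\mathbb R^{d-1}$.

The function $q$ is nonconstant on each projected Hopf circle. Indeed, on a circle the coordinates $y_a$ are trigonometric polynomials of degree at most $1$, not all constant. If $y_a$ is the last nonconstant one, then $q$ has degree exactly $2a$ along the circle. The same argument works on the line, with ordinary polynomials. Since $q$ is analytic and at most $1$ on the unit ball, each projected circle has an arc in the open ball of radius $2$ on which $\chi$ is nonconstant. By compactness of the space of Hopf circles, there is $A=A(d)$ such that each of them has such an arc on which $A\chi$ oscillates by at least $3$.

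Take $\Phi$ from Lemma \ref{tube}. Using (d), choose a conformal diffeomorphism $\iota:\mathbb R^d\cup\{\infty\}\to S^d$ with $\iota(0)=\Phi(0,0)$ and $\partial_{y_a}\iota(0)=\partial_{y_a}\Phi(0,0)$ for $1\leq a\leq d-1$. For small $\eta>0$, define
\[\kappa(x)=\iota(\eta\,\mathrm{st}(x)),\qquad T(\Phi(\theta,y))=\Phi\bigl(\theta+A\chi(y/\eta),y\bigr),\]
and extend $T$ by the identity outside the tube. Then $T\circ\kappa$ is a $C^3$ diffeomorphism. Let $\Gamma=T(F)$, where the round circle $F$ is the image of an arbitrary Hopf circle under $\kappa$.

We first prove the upper bound. By (b), the circle $F$ and a given ball $B(x,2\rho)$ each meet a bounded number of cells. Since $A\chi$ is bounded in terms of $d$, reducing $\theta+A\chi(y/\eta)$ modulo $1$ involves a bounded number of integer shifts. For each source cell, target cell, and shift, the corresponding part of $T(F)$ has bounded complexity by (a). Outside the tube, $\Gamma$ agrees with $F$. Hence $\Gamma\cap B(x,2\rho)$ has bounded complexity, and \eqref{crofton} holds.

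For the lower bound, note that, uniformly on the ball of radius $2$,
\[\iota(\eta y_0,\eta y)=\Phi\bigl(O(\eta),\ \eta y+O(\eta^2)\bigr)\qquad(\eta\to0).\]
So for small $\eta$, every $\Gamma$ contains an arc in the tube along which a continuous lift of the coordinate $\theta$ ranges over an interval of length at least $2$. Given $x$ and $v$, some subarc crosses $\Phi(I\times D)$ from one end to the other, where $I$ is as in (c). This subarc lies in $B(x,\rho/2)$, and $\langle\cdot,v\rangle$ changes along it by at least $\rho/K_0$.

Finally, replace $T\circ\kappa$ by a $C^\infty$ diffeomorphism sufficiently close to it in $C^2$. The new fibers satisfy the first inequality in \eqref{tame}, as well as
\[\int_{\Gamma\cap B(x,\rho)}|\langle\tau,v\rangle|\geq\rho/(2K_0).\]
The Cauchy--Schwarz inequality gives the second inequality in \eqref{tame}, with $K$ depending only on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
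Fix $\delta$ sufficiently small. Write $\Gamma_b$ for the fibers, where $b$ ranges over the compact base $\mathcal B$. Orient them by the Hopf orientation, and let $b(x)$ label the fiber through $x$.

\emph{Proof of \textup{(ii)}.} On each fiber, apply Lemma \ref{weights} with $\lambda=0$ and with $\mu_j$ proportional to $\phi_j$ times arclength. This gives a weight $w_b$ as in Lemma \ref{loop}, smooth in $b$, such that $\int_{\Gamma_b}fw_b=\int f\,d\sigma$ for $f\in P_t$. The smooth vector field $\tau/w_b$ traverses every fiber in time $1$. It therefore generates a free circle action $(\varrho_s)_{s\in\mathbb T}$.

If $N\geq\mathscr Ct^d$ with $\mathscr C$ large, Lemma \ref{loop} applies on every fiber and defines a smooth function $U$ on $S^d$. The map $H(x)=\varrho_{U(x)}(x)$ preserves each fiber. Since $|U'|\leq\frac12$, it restricts to a diffeomorphism of each fiber, and so it is a diffeomorphism of $S^d$. Thus $H\circ\varrho_{1/N}\circ H^{-1}$ generates a smooth free action of $\mathbb Z/N$. Its orbits are $t$-designs by \eqref{loopid}.

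\emph{Proof of \textup{(i)}.} Apply Lemma \ref{discs} with $O_j=B(x_j,\rho)$. Enlarge the discs slightly to pairwise disjoint closed flow boxes. Each box has coordinates $(y,s)$, where $y\in\mathbb R^{d-1}$ is a local coordinate on $\mathcal B$ and $s$ runs along the fibers. Choose a smooth function $\psi$ that is supported in the interiors of the boxes and is nonzero on the discs. Then $\int_{\Gamma_b}\phi_j\psi^2>0$ for all $b$ and $j$.

By \eqref{tame} and \eqref{max}, the functional $\lambda(G)=L^{-1}\int_{\Gamma_b}G$ has norm at most $C\rho^{1-d}/L$. This is at most $\delta$ when $L\geq\mathscr Ct^{d-1}$ and $\mathscr C$ is large. Apply Lemma \ref{weights} with this $\lambda$ and with $\mu_j$ proportional to $\phi_j\psi^2$ times arclength on $\Gamma_b$. The function defined on each $\Gamma_b$ by
\[\omega=L\sum_j\frac{a_j(b)\phi_j}{\int_{\Gamma_b}\phi_j\psi^2}\]
is smooth and strictly positive on $S^d$, and
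\begin{equation}\label{target}
\int_{\Gamma_b}f\,(1+\psi^2\omega)=L\int f\,d\sigma\qquad(b\in\mathcal B,\ f\in P_t).
\end{equation}

We now realize the factor $1+\psi^2\omega$ as extra length. For $x$ in a box and $z\in\mathbb R$, put
\[e(x,z)=\frac1{2\pi}\int_0^{2\pi}\frac{|\partial_s+z\cos\theta\,\partial_{y_1}|_x}{|\partial_s|_x}\,d\theta-1,\]
where the norms are those of the round metric. As a function of $z$, this is smooth and even, vanishes at $0$, has positive second derivative, and tends to infinity. Hence $z\mapsto\operatorname{sgn}(z)\sqrt{e(x,z)}$ is a diffeomorphism of $\mathbb R$ depending smoothly on $x$. Let $Z(x,\cdot)$ be its inverse. For $p$ in a fixed small closed ball $\mathcal U\subset P_t$ about $0$, the amplitude
\[z_p(x)=Z\Bigl(x,\psi(x)\sqrt{\omega(x)+p(x)}\Bigr)\]
is smooth in $(x,p)$, vanishes where $\psi$ does, and satisfies $e(x,z_p(x))=\psi^2(\omega+p)$.

For large $k$, define $H_{k,p}$ to be the identity outside the boxes and
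\[H_{k,p}(y,s)=\bigl(y+k^{-1}z_p(y,s)\sin(ks)\,e_1,\ s\bigr)\]
inside them, where $e_1$ is the first coordinate vector. Define $F_k:\mathcal B\times\mathcal U\to P_t^*$ by
\[F_k(b,p)(f)=\int_{H_{k,p}(\Gamma_b)}f-L\int f\,d\sigma.\]
In a box, the deformed fiber has velocity
\[\partial_s+\bigl(z_p\cos(ks)+k^{-1}\partial_sz_p\sin(ks)\bigr)\partial_{y_1}.\]
Its contribution to the line integral thus has the form $\int\Xi(y,s,p,k^{-1},ks)\,ds$, where $\Xi$ is smooth and $2\pi$-periodic in its last variable. As $k\to\infty$, such an integral converges uniformly in $(y,p)$ to the integral of the mean of $\Xi(y,s,p,0,\cdot)$. Its derivatives in $y$ and $p$ have the same form, because the phase $ks$ depends on neither. By \eqref{target}, it follows that $F_k$ converges in $C^1(\mathcal B\times\mathcal U)$ to
\[F(b,p)(f)=\int_{\Gamma_b}f\,p\,\psi^2.\]

For every $b$, the linear map $F(b,\cdot)$ is invertible. Indeed, if $F(b,p)(p)=0$, then $p$ has a zero in every $B_j$. In that case \eqref{max} gives $\|p\|_1\leq C\delta\|p\|_1$, and so $p=0$. Consequently, for large $k$, the map
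\[p\mapsto p-F(b,\cdot)^{-1}F_k(b,p)\]
is a contraction of $\mathcal U$ into its interior, uniformly in $b$. Its fixed point $p_k(b)$ is smooth in $b$, satisfies $F_k(b,p_k(b))=0$, and tends to $0$ in $C^1(\mathcal B)$.

Set $H(x)=H_{k,p_k(b(x))}(x)$. In each box, $H$ preserves $s$. On each slice $s=\mathrm{const}$, it is the identity near the boundary and is $O(1/k)$-close to the identity in $C^1$. Hence $H$ is a diffeomorphism of $S^d$ for large $k$. Since $b(x)$ is constant on fibers, we have $\int_{H(\Gamma_b)}f=L\int f\,d\sigma$ for all $b$ and all $f\in P_t$. Taking $f=1$ shows that each $H(\Gamma_b)$ has length $L$, and each is therefore a $t$-design curve.
\end{proof}

\section{Even dimensions and remaining questions}\label{further}

An even-dimensional sphere has Euler characteristic $2$. It therefore has no smooth foliation by curves and no free action of a finite group of order greater than $2$. The partition into designs survives, however, once continuity is dropped.

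\begin{theorem}
For every $d\geq3$ there is a constant $\mathscr C_d$ such that, for all $t\geq1$ and all integers $N\geq\mathscr C_dt^d$, the sphere $S^d$ is a disjoint union of $t$-designs with $N$ points each.
\end{theorem}

\begin{proof}
Take $\Phi$ from Lemma \ref{tube} with $\rho=\delta/t$. The curves $\Gamma_y=\Phi(\mathbb T\times\{y\})$ for $y\in D$ are pairwise disjoint. By (a)--(c), \eqref{crofton}, and the Cauchy--Schwarz inequality, they are $(K,\rho)$-tame with $K=K(d)$.

Any point $x\notin\Gamma_y$ can be completed to a $t$-design by $N-1$ distinct points of $\Gamma_y$. Indeed, by \eqref{max}, the functional $\lambda(G)=G(x)/N$ has norm at most $\delta$ when $\mathscr C_d$ is large. Apply Lemma \ref{weights} with this $\lambda$ and with $\mu_j$ proportional to $\phi_j$ times arclength on $\Gamma_y$. Multiply the resulting weights by $N/(N-1)$, and apply Lemma \ref{loop} with $N-1$ points.

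Partition $D$ into sets $D_1,D_2,\dots$, each with the cardinality of the continuum. Let $E_0$ be the complement of the tube, a nonempty open set. Given $E_{n-1}$, choose a bijection $x\mapsto y(x)$ from $E_{n-1}$ to $D_n$, and complete each $x$ to a design using points of $\Gamma_{y(x)}$. Let $E_n$ be the set of unused points on the curves $\Gamma_y$ with $y\in D_n$. It again has the cardinality of the continuum, so the process continues. The designs obtained are pairwise disjoint, and every point of $S^d$ is used at some finite stage.
\end{proof}

Our arguments give optimal orders of magnitude, but no useful values of $\mathscr C_d$. In particular, they leave open the conjecture of Hardin and Sloane \cite{HS} that $S^2$ has $t$-designs with $(\frac12+o(1))t^2$ points; see \cite{XX} for recent progress. Our diffeomorphisms also distort volume severely. We do not know whether the action in Theorem \ref{main}(ii) can be chosen to preserve $\sigma$.

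\end{document}
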